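# A short $L^2$ proof of Major's tail bound for multiple empirical integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Major proved a Bernstein-type tail bound for $k$-fold off-diagonal integrals with respect to a normalized empirical measure. We give a short, self-contained proof based on orthogonal projections and the Cauchy–Schwarz inequality. It uses no diagram formula, decoupling, symmetrization, hypercontractivity or induction, and no earlier concentration inequality. The constants are explicit, and the constant in the exponent has the optimal order in $k$.

## 1. Introduction

Let $\xi_1,\dots,\xi_n$ be independent random variables with law $\mu$ on a measurable space $(X,\mathcal X)$, and let $\mu_n=\frac1n\sum_{j=1}^n\delta_{\xi_j}$. For a bounded measurable $f:X^k\to\mathbb R$ put

$$
J_{n,k}(f)=\frac{n^{k/2}}{k!}\int' f\,d(\mu_n-\mu)^{\otimes k}.
$$

The prime means that the diagonals $x_a=x_b$, $a\ne b$, are omitted from the domain of integration. We prove the main theorem of Major [M1, Theorem 1], with explicit constants.

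**Theorem.** *Let $n,k\ge1$ and $\sigma>0$. Suppose that $\mu$ is non-atomic, $|f|\le1$ and $\int f^2\,d\mu^{\otimes k}\le\sigma^2$. Then for all $x>0$,*

$$
P\big(|J_{n,k}(f)|>x\big)\le C_k\exp\Big(-\alpha_k\min\Big\{(x/\sigma)^{2/k},\ (nx^2)^{1/(k+1)}\Big\}\Big),\tag{1}
$$

*where $C_k=e^k$ and $\alpha_k=(k/75)^2$.*

### Earlier proofs

Major's original proof [M1] establishes a diagram formula for products of the integrals $J_{n,k}$. It tracks a domination property of the resulting kernels, and bounds the moments of orders $2,4,8,\dots$ by induction. The constants are not specified.

A second route goes through $U$-statistics. Arcones and Giné [AG] proved the analogue of (1) for $U$-statistics with canonical (completely degenerate) kernels. Their use of decoupling can be replaced by Sherman's symmetrization [S]; see Minsker and Yao [MY] for a recent version of this method. This gives the simplest earlier proof that I know. It has four ingredients:

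1. a symmetrization inequality for canonical $U$-statistics;
2. the Bonami–Borell hypercontractive inequality for Rademacher chaos;
3. a Bernstein-type bound for the $U$-statistic with the squared kernel;
4. an expansion of $J_{n,k}(f)$ into normalized canonical $U$-statistics of orders $0,\dots,k$, with coefficients bounded uniformly in $n$ (see [M3, Chapter 9]).

Finer results are known for canonical $U$-statistics, with longer proofs. Major [M2] obtained the asymptotically sharp constant in the Gaussian range by another diagram formula. Giné, Latała and Zinn [GLZ] and Adamczak [A] obtained bounds in terms of further norms of the kernel. These refinements are not part of (1), and we do not reprove them.

### What is new

The contribution is the proof, which needs none of the four ingredients above. For $J=J_{n,k}(f)$ we write

$$
EJ^{2m}=E\big[J\cdot J^{m-1}\cdot J^m\big]
$$

and expand **only the first factor**. About the other two factors we use just two facts: they are symmetric in the sample, and they are sums of functions of at most $km$ sample points. One $L^2$ estimate, Lemma 2, turns these facts into the required moment bound. No product of multiple integrals is ever computed.

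The same argument proves the Arcones–Giné inequality. It also shows that non-atomicity is unnecessary when the diagonal of $X^2$ is measurable.

The devices used have precedents. The orthogonal decomposition in Lemma 1 is that of Hoeffding [H] and Efron–Stein [ES]. Estimates like Lemma 1, and the insertion of projections on both sides of a multiplication operator, are standard in Pickl's counting method for mean-field quantum dynamics [P, KP]. Bounding moments by restricting a multiplication operator to low degrees is a classical Fock-space idea; see Nelson [N], and [F] for a recent use in matrix concentration. I have not seen these ideas used to prove (1) or the Arcones–Giné inequality.

## 2. Two lemmas

We regard $\xi_1,\dots,\xi_n$ as the coordinates of $(X^n,\mu^{\otimes n})$ and write $[n]=\{1,\dots,n\}$. All functions below are bounded and measurable.

Let $E_j$ denote integration over the $j$-th coordinate, and let $D_j=I-E_j$. These operators are commuting orthogonal projections in $L^2$. For $A\subset[n]$ put

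$$
E_A=\prod_{j\in A}E_j,\qquad D_A=\prod_{j\in A}D_j .
$$

A function on $X^n$ is *symmetric* if it is invariant under permutations of the coordinates. It has *degree at most $d$* if it is a finite sum of functions, each depending on at most $d$ coordinates.

In this section $d$ is an integer with $1\le d\le n$, and $\varepsilon=\sqrt{d/n}\le1$.

**Lemma 1.** *If $u$ is symmetric and has degree at most $d$, then $\|D_Au\|_2\le\varepsilon^{|A|}\|u\|_2$ for every $A\subset[n]$.*

*Proof.* Expanding $I=\prod_j(D_j+E_j)$ gives the orthogonal decomposition $u=\sum_{S\subset[n]}u^S$, where $u^S=D_SE_{[n]\setminus S}u$. Since $D_j$ annihilates functions that do not depend on $\xi_j$, we have $u^S=0$ for $|S|>d$. Also $D_Au=\sum_{S\supset A}u^S$.

By symmetry, $\|D_Au\|_2$ depends only on $a=|A|$. Summing its square over all sets of size $a$ gives

$$
\binom na\|D_Au\|_2^2=\sum_S\binom{|S|}a\|u^S\|_2^2\le\binom da\|u\|_2^2 .
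$$

Finally, $\binom da\big/\binom na\le(d/n)^a$. ∎

**Lemma 2.** *Let $u,v$ be symmetric and of degree at most $d$. Let $g$ depend only on the coordinates in a set $K\subset[n]$, and suppose that $E_jg=0$ for all $j$ in a set $T\subset K$. Then*

$$
|E[guv]|\le4^{|K|}\,\varepsilon^{|T|}\max\big(\|g\|_2,\ \varepsilon\|g\|_\infty\big)\,\|u\|_2\|v\|_2 .
$$

*Proof.* We may assume that $\|u\|_2=\|v\|_2=1$. Write $u=\sum_{A\subset K}u_A$, where $u_A=E_{K\setminus A}D_Au$. The function $u_A$ does not depend on the coordinates in $K\setminus A$, and $\|u_A\|_2\le\varepsilon^{|A|}$ by Lemma 1. Write $v=\sum_{B\subset K}v_B$ in the same way. Each of the $4^{|K|}$ terms $E[gu_Av_B]$ falls into one of three cases.

*Case 1: some $j\in T$ lies outside $A\cup B$.* Then $u_Av_B$ does not depend on $\xi_j$. Since $E_jg=0$, the term vanishes.

*Case 2: $T\subset A\cup B$ and $A\cap B\neq\emptyset$.* Then $|A|+|B|\ge|T|+1$, so

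$$
|E[gu_Av_B]|\le\|g\|_\infty\|u_A\|_2\|v_B\|_2\le\varepsilon^{|T|+1}\|g\|_\infty .
$$

*Case 3: $T\subset A\cup B$ and $A\cap B=\emptyset$.* Fix the coordinates outside $K$. Then $u_A$ and $v_B$ depend on disjoint sets of coordinates, so they are independent. By Cauchy–Schwarz,

$$
|E_K[gu_Av_B]|\le\|g\|_2\,\big(E_K[u_A^2v_B^2]\big)^{1/2}=\|g\|_2\,\big(E_K[u_A^2]\big)^{1/2}\big(E_K[v_B^2]\big)^{1/2}.
$$

Integrate over the remaining coordinates and apply Cauchy–Schwarz again. Since $|A|+|B|\ge|T|$, we get

$$
|E[gu_Av_B]|\le\|g\|_2\|u_A\|_2\|v_B\|_2\le\varepsilon^{|T|}\|g\|_2 .\qquad∎
$$

## 3. Proof of the theorem

Redefine $f$ to be $0$ on the diagonals. (Remark 1 covers spaces in which the diagonal is not measurable.) The hypotheses on $f$ still hold, and the prime can be dropped. Thus $J:=J_{n,k}(f)=n^{k/2}Z/k!$, where

$$
Z=\int f\,d(\mu_n-\mu)^{\otimes k}.
$$

We first prove that for every integer $m\ge1$,

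$$
\|Z\|_{2m}\le(16\varepsilon)^k\max(\sigma,\varepsilon),\qquad\text{where }\varepsilon=\sqrt{km/n}.\tag{2}
$$

Since $|Z|\le2^k$, this is trivial if $\varepsilon>1$. So in Steps 1–3 we assume $km\le n$.

### Step 1. Expanding one factor

Put $\nu_j=\delta_{\xi_j}-\mu$. Then

$$
Z=n^{-k}\sum_{\mathbf i\in[n]^k}g_{\mathbf i},\qquad g_{\mathbf i}=\int f\,d(\nu_{i_1}\otimes\dots\otimes\nu_{i_k}).
$$

The function $g_{\mathbf i}$ depends only on $\xi_{i_1},\dots,\xi_{i_k}$, and it has the following two properties.

**(a)** *$\|g_{\mathbf i}\|_\infty\le2^k$ and $\|g_{\mathbf i}\|_2\le2^k\sigma$.*

To see this, multiply out the product of measures into $2^k$ terms. In each term, some arguments of $f$ are replaced by sample points and the others are integrated against $\mu$. So each term is bounded by $1$ in absolute value. If the same $\xi_j$ is inserted twice, the term is zero, because $f$ vanishes on the diagonals. Otherwise the inserted points are independent, and the term has $L^2$ norm at most $\sigma$ by Jensen's inequality.

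**(b)** *$E_jg_{\mathbf i}=0$ if $j$ occurs exactly once in $\mathbf i$.*

Indeed, integrating first against the other $k-1$ measures gives $g_{\mathbf i}=h(\xi_j)-\int h\,d\mu$, where the function $h$ is determined by the sample points other than $\xi_j$.

### Step 2. Counting

Let $s(\mathbf i)$ be the number of indices that occur exactly once in $\mathbf i$. If $\mathbf i$ has exactly $r$ distinct entries, then $k\ge s(\mathbf i)+2(r-s(\mathbf i))$, so $s(\mathbf i)\ge2r-k$.

There are at most $\binom kr n^rk^{k-r}$ such tuples: choose the $r$ positions where a new value appears, choose those values, and for each other position choose an earlier position to copy. Since $\varepsilon\le1$ and $n\varepsilon^2=km\ge k$,

$$
n^{-k}\sum_{\mathbf i}\varepsilon^{s(\mathbf i)}\le\sum_{r=0}^k\binom kr\Big(\frac kn\Big)^{k-r}\varepsilon^{2r-k}=\Big(\varepsilon+\frac k{n\varepsilon}\Big)^k\le(2\varepsilon)^k.\tag{3}
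$$

### Step 3. The moment bound

The function $Z$ is symmetric and has degree at most $k$. Hence $u=Z^{m-1}$ and $v=Z^m$ are symmetric and have degree at most $d=km$. By Jensen's inequality, $\|u\|_2\|v\|_2\le\|Z\|_{2m}^{2m-1}$.

Apply Lemma 2 to each $g_{\mathbf i}$, with $K=\{i_1,\dots,i_k\}$ and with $T$ the set of indices that occur exactly once. By (a), (b) and (3),

$$
\begin{aligned}
\|Z\|_{2m}^{2m}=n^{-k}\sum_{\mathbf i}E[g_{\mathbf i}uv]
&\le4^k\cdot2^k\max(\sigma,\varepsilon)\Big(n^{-k}\sum_{\mathbf i}\varepsilon^{s(\mathbf i)}\Big)\|u\|_2\|v\|_2\\
&\le(16\varepsilon)^k\max(\sigma,\varepsilon)\,\|Z\|_{2m}^{2m-1}.
\end{aligned}
$$

This proves (2).

### Step 4. Markov's inequality

Given $x>0$, put

$$
\beta=\frac k{75},\qquad t=\beta^2\min\Big\{(x/\sigma)^{2/k},\ (nx^2)^{1/(k+1)}\Big\}.
$$

We must show that $P(|J|>x)\le e^{k-t}$. This is trivial if $t<k$. Otherwise let $m=\lfloor t/k\rfloor\ge1$, so that $t-k<km\le t$. By (2) and the definition of $t$,

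$$
\|J\|_{2m}\le\frac{16^k}{k!}\max\Big(\sigma t^{k/2},\ n^{-1/2}t^{(k+1)/2}\Big)\le\frac{(16\beta)^k}{k!}\max(1,\beta)\,x .
$$

Since $k!\ge(k/e)^k$ and $\max(1,\beta)\le e^{k/75}$, it follows that

$$
\frac{\|J\|_{2m}}x\le\Big(\frac{16\,e^{76/75}}{75}\Big)^k\le0.6^k\le e^{-k/2}.
$$

Markov's inequality now gives

$$
P(|J|>x)\le\big(\|J\|_{2m}/x\big)^{2m}\le e^{-km}\le e^{k-t}.
$$

This is (1). ∎

## 4. Remarks

**Remark 1 (diagonals and atoms).** If the diagonal of $X^2$ is measurable, the proof above does not use non-atomicity. The theorem then holds for every $\mu$.

On an arbitrary measurable space, non-atomicity justifies the first sentence of Section 3 as follows. For each $q\ge1$, partition $X$ into finitely many measurable sets of measure at most $1/q$, and let $N_q\subset X^2$ be the union of their Cartesian squares. The set $N=\bigcap_qN_q$ is measurable and contains the diagonal, and all its sections are $\mu$-null. In particular, almost surely $(\xi_i,\xi_j)\notin N$ for all $i\ne j$. Set $f=0$ wherever $(x_a,x_b)\in N$ for some $a\ne b$. The new function is measurable, vanishes on the diagonals, and almost surely has the same off-diagonal integral.

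**Remark 2 (the Arcones–Giné inequality).** Let $\mu$ be arbitrary. Suppose that $f$ satisfies the bounds in the theorem and is canonical, meaning that its $\mu$-integral in any one variable is zero. Put $g_{\mathbf i}=f(\xi_{i_1},\dots,\xi_{i_k})$ if the entries of $\mathbf i$ are distinct, and $g_{\mathbf i}=0$ otherwise.

Properties (a) and (b) are then immediate, and $Z=n^{-k}\sum_{\mathbf i}g_{\mathbf i}$ is symmetric. So Steps 2–4 prove (1), with the same constants, for

$$
\frac{n^{-k/2}}{k!}\sum_{i_1,\dots,i_k\text{ distinct}}f(\xi_{i_1},\dots,\xi_{i_k}).
$$

This is the inequality of [AG], in the form of [M1, Theorem 2].

**Remark 3 (the order of $\alpha_k$ is optimal).** Whatever the value of $C_k$, inequality (1) forces $\alpha_k\le k^2\log2$.

To see this, let $\mu$ be uniform on $[0,1]$, and let $h=1$ on $[0,\frac12]$ and $h=-1$ elsewhere. Take $f(x_1,\dots,x_k)=h(x_1)\cdots h(x_k)$, $\sigma=1$ and $n\ge k$. With probability $2^{-n}$ all $h(\xi_j)$ equal $1$. On this event, almost surely,

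$$
J_{n,k}(f)=n^{-k/2}\binom nk\ge n^{k/2}k^{-k}.
$$

At $x=n^{k/2}k^{-k}$ the minimum in (1) equals $n/k^2$. Letting $x$ increase to this value gives $2^{-n}\le C_ke^{-\alpha_kn/k^2}$. The claim follows by letting $n\to\infty$.

## References

The references are for credit and comparison. No result from them is used in the proofs.

[A] R. Adamczak, Moment inequalities for $U$-statistics, *Ann. Probab.* 34 (2006), 2288–2314.

[AG] M. A. Arcones and E. Giné, Limit theorems for $U$-processes, *Ann. Probab.* 21 (1993), 1494–1542.

[ES] B. Efron and C. Stein, The jackknife estimate of variance, *Ann. Statist.* 9 (1981), 586–596.

[F] *Matrix concentration and equivalent operators on Fock spaces*, preprint, arXiv:2610.01982 (2026).

[GLZ] E. Giné, R. Latała and J. Zinn, Exponential and moment inequalities for $U$-statistics, in *High Dimensional Probability II*, Birkhäuser, 2000; arXiv:math/0003228.

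[H] W. Hoeffding, A class of statistics with asymptotically normal distribution, *Ann. Math. Statist.* 19 (1948), 293–325.

[KP] A. Knowles and P. Pickl, Mean-field dynamics: singular potentials and rate of convergence, *Comm. Math. Phys.* 298 (2010), 101–138; arXiv:0907.4313.

[M1] P. Major, An estimate about multiple stochastic integrals with respect to a normalized empirical measure, arXiv preprint, October 2003; *Studia Sci. Math. Hungar.* 42 (2005), 295–341.

[M2] P. Major, On a multivariate version of Bernstein's inequality, *Electron. J. Probab.* 12 (2007), 966–988.

[M3] P. Major, *On the Estimation of Multiple Random Integrals and $U$-Statistics*, Lecture Notes in Math. 2079, Springer, 2013.

[MY] S. Minsker and S. Yao, Deviation inequalities for $U$-processes of growing order, with applications to half-space depth, arXiv:2608.12056 (2026).

[N] E. Nelson, A quartic interaction in two dimensions, in *Mathematical Theory of Elementary Particles*, MIT Press, 1966, 69–73.

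[P] P. Pickl, A simple derivation of mean field limits for quantum systems, *Lett. Math. Phys.* 97 (2011), 151–164; arXiv:0907.4464.

[S] R. P. Sherman, Maximal inequalities for degenerate $U$-processes with applications to optimization estimators, *Ann. Statist.* 22 (1994), 439–459.
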